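# Absence of collinear ferromagnetism in the disordered six-band model for (III,Mn)V semiconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider classical Mn spins at independent random positions, exchange-coupled to six-band Kohn-Luttinger holes at zero temperature. We prove that in the thermodynamic limit the collinear ferromagnetic state is not stationary, for any magnetization direction and in any uniform magnetic field. This holds for every exchange strength, Mn density and hole density, provided that the spin-orbit splitting and the Luttinger parameter $\gamma_3$ are nonzero. All stationary states close to saturation are noncoplanar. We also list all band parameters for which a collinear state is stationary.

In a strong field $B$ the magnetization deficit of every local energy minimum is asymptotically $\tau^2/2B^2$, where $\tau^2>0$ is the mean square torque in the collinear state. As the virtual crystal limit is approached, the torque on a typical ion becomes Gaussian, with a variance that we obtain in closed form.

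## I. Introduction

Ferromagnetism in Mn-doped III-V semiconductors is mediated by valence-band holes, and most of its theory rests on the kinetic-exchange model [1,2]. The usual treatment smears the Mn ions into a continuum (the *virtual crystal* approximation) and starts from parallel Mn spins. In the alloy, however, the ions are placed at random and the holes have strong spin-orbit coupling. We ask whether the parallel state survives this combination.

For Mn spins of length $S$ with directions $\Omega_I$ and positions $R_I$, the one-hole Hamiltonian is

$$H=H_0(p)+v\sum_I g(r-R_I)\,\Omega_I\cdot\sigma,\qquad g(r)=\frac{e^{-r^2/2a^2}}{(2\pi a^2)^{3/2}}.\tag{1}$$

Here $v=SJ_{pd}/2>0$, $a$ is the range of the exchange coupling, $\sigma$ are the Pauli matrices, and $H_0$ is the six-band Hamiltonian.

Schliemann and MacDonald [3] found numerically that disorder destabilizes the collinear state for parabolic bands. Zaránd and Jankó [4] showed within the RKKY approximation that spin-orbit coupling frustrates the spins. Our starting point is the work of Schliemann [5]. He derived the energy gradient without that approximation, and observed in finite samples that for six-band holes the collinear state is not even stationary.

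Later studies computed effective pair couplings for realistic bands, with differing estimates of the anisotropy [6–8]. The accepted view is that some noncollinearity is unavoidable, though small in metallic samples [2,9]. To our knowledge this has not been proved. The evidence comes from finite-size numerics or from pair approximations, and the latter are uncontrolled when the exchange splitting is comparable to the Fermi energy.

Here we give a proof that needs no small parameter. We also determine the exceptions, the approach to saturation, and the size of the effect near the virtual crystal limit. A $1/B^2$ law is familiar from phenomenological models with random anisotropy [10]. We derive it from Eq. (1), with a strictly positive coefficient. The proof uses two classical ideas, Lifshitz's rare configurations [11] and the Kohn anomaly [12].

Section II defines stationarity and states the results. Section III treats the transverse response of the homogeneous hole gas. Section IV proves nonstationarity in the disordered system. Sections V and VI deal with strong fields and with the virtual crystal limit, and Section VII concludes.

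## II. Stationary states: General theory

### A. Band Hamiltonian and energy gradient

We set $\hbar=1$ and fix units of length and energy. The letters $c,C$ denote positive constants. On three orbitals times spin, the Kohn-Luttinger Hamiltonian [1,13] is, up to a constant,

$$H_0(k)=T(k)+\lambda\,L\cdot\sigma,\qquad T_{ii}=A_0k^2+A_1k_i^2,\qquad T_{ij}=A_2k_ik_j\quad(i\ne j).\tag{2}$$

Here $(L_l)_{ij}=-i\epsilon_{lij}$, $\lambda=-\Delta_{so}/3$, and $2m_0(A_0,A_1,A_2)=(\gamma_1-2\gamma_2,\,6\gamma_2,\,6\gamma_3)$. We assume $T(k)\ge ck^2$, as is the case for GaAs.

The ions form a Poisson process of density $n$ in a periodic cube of integer side $\ell$, with $g$ periodized. Their number is $N$. At Fermi level $\mu$, and in a field $B$ acting on the Mn spins, the energy and magnetization are

$$E=-\operatorname{tr}(H-\mu)_- -B\cdot\sum_I\Omega_I,\qquad M=\frac1N\Big|\sum_I\Omega_I\Big|,$$

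where $x_-=\max(-x,0)$.

A *Fermi state* is an operator $P$ with $1(H<\mu)\le P\le 1(H\le\mu)$. It exerts on ion $I$ the carrier field

$$m_I=v\operatorname{tr}\,[P\,g(r-R_I)\,\sigma].$$

Following Ref. [5], we call a configuration *stationary* if $\Omega_I\times(B-m_I)=0$ for all $I$ in some Fermi state.

At a local minimum of $E$ one has more precisely

$$B-m_I=|B-m_I|\,\Omega_I.\tag{3}$$

Indeed, $\operatorname{tr}P(H-\mu)-B\cdot\sum\Omega_I$ with $P$ held fixed is an affine function of the spins. It lies above $E$ and touches it at the given configuration, so it has a local minimum there too.

### B. Results

Throughout, $e$ and $u$ are orthonormal vectors, and $\sigma_e=e\cdot\sigma$. "With high probability" means with probability tending to one as $\ell\to\infty$.

**Theorem 1.** *Let $\Delta_{so}\gamma_3\ne0$, and let $v,a,n,\mu_0>0$ be arbitrary. There is $\delta\in(0,1)$ such that, with high probability, the following hold for all $|\mu|\le\mu_0$.*

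*(a) Suppose $N^{-1}\sum_I\Omega_I\cdot e\ge1-\delta$. Then for every $u\perp e$ and every Fermi state there are at least $\delta N$ disjoint pairs of ions with*

$$|u\cdot(m_I-m_J)|\ge\delta,\qquad |m_I|,|m_J|\le1/\delta .$$

*(b) Every configuration that is stationary in a uniform field $B$, including $B=0$, obeys*

$$1-M\ge\frac{\delta^5}{4(1+|B|)^2}.$$

*If $M\ge1-\delta$, its spins do not lie in a common plane.*

*The same holds if any positive hole density is prescribed instead of $\mu$.*

**Theorem 2.** *Fix $e$ and $\mu$, and let $B=0$. The collinear state along $e$ is stationary for every arrangement of the ions if (i) $\Delta_{so}=0$, or (ii) $\gamma_2=\gamma_3=0$, or (iii) $\gamma_3=0$ and $e$ is a cube axis. In all other cases it is nonstationary with high probability.*

Case (iii) has both spin-orbit coupling and anisotropic bands. It is an exception to the rule inferred numerically in Ref. [5].

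Next let $H_\infty$ be the operator (1) on $\mathbb R^3$, for Poisson ions together with one ion at the origin and all spins along $e$. Let $m_0$ be the carrier field on that ion in the state $1(H_\infty<\mu)$, and put

$$\tau^2=\mathbb E\,|e\times m_0|^2 .$$

We call $\mu$ *regular* if it is almost surely not an eigenvalue of $H_\infty$. All but countably many $\mu$ are regular, because the averaged spectral measures of a countable basis have only countably many atoms.

**Theorem 3.** *Let $\mu$ be regular and let the field be $Be$. For any choice of local minima, as $\ell\to\infty$ and $B\to\infty$ in any manner,*

$$\frac{B^2}{n\ell^3}\,\mathbb E\sum_I(1-\Omega_I\cdot e)\longrightarrow\frac{\tau^2}2 .$$

*If $\Delta_{so}\gamma_3\neq0$, then $0<\tau^2<\infty$.*

The virtual crystal with exchange field $\Delta$ has the Hamiltonian

$$h(k)=H_0(k)+\Delta\sigma_e-\mu=h(-k),$$

with eigenvalues $\varepsilon_1(k)\le\dots\le\varepsilon_6(k)$. Let $s_u$ be the density of $\sigma_u$ in its ground state. By symmetry, $s_u=0$ for $e$ along $\langle100\rangle$, $\langle110\rangle$ or $\langle111\rangle$. Define the off-diagonal spin susceptibility

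$$\chi(q)=\operatorname{Re}\int\!\frac{d^3k}{(2\pi)^3}\sum_{\varepsilon_\alpha(k)<0<\varepsilon_\beta(k+q)}\frac{\langle\alpha,k|\sigma_u|\beta,k+q\rangle\langle\beta,k+q|\sigma_e|\alpha,k\rangle}{\varepsilon_\beta(k+q)-\varepsilon_\alpha(k)}.\tag{4}$$

**Theorem 4.** *Let $n\to\infty$ with $\Delta=nv$, $a$ and $\mu$ fixed. Then $\sqrt n\,(u\cdot m_0/v-s_u)$ converges in law to a centered Gaussian of variance*

$$\Sigma_u=4\Delta^2\int\frac{d^3q}{(2\pi)^3}\,e^{-2a^2q^2}\chi(q)^2 .\tag{5}$$

*One has $\Sigma_u>0$ whenever the Fermi surface satisfies condition (F) below. For $\Delta_{so}\gamma_3\ne0$ this includes all sufficiently large $\Delta$.*

## III. Transverse response of the homogeneous hole gas

### A. The Kohn anomaly

The Fermi sea $K=\{k:\varepsilon_1(k)\le0\}$ is compact and symmetric. Let $\mathcal D$ be the complement of twice its convex hull.

For $q\in\mathcal D$ and $k\in K$ we have $k+q\notin K$. The sum over $\beta$ in (4) is then the resolvent $(h(k+q)-\varepsilon_\alpha(k))^{-1}$. Hence $\chi$ is real analytic on the connected set $\mathcal D$.

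We use the following condition.

**(F)** For some unit vector $\nu$, the function $\nu\cdot k$ has a unique maximizer $k_0\neq0$ on $K$. The eigenvalue $\varepsilon_1(k_0)$ is simple, and its eigenvector has $\langle\sigma_u\rangle\langle\sigma_e\rangle\ne0$.

**Lemma 1.** *Under (F), $\chi$ does not vanish identically on any open subset of $\mathcal D$.*

*Proof.* Since $k_0\cdot\nabla\varepsilon_1(k_0)=2\langle T(k_0)\rangle>0$, we have $\nabla\varepsilon_1(k_0)=v_F\nu$ with $v_F>0$. Put $q_s=2k_0+s\nu$, which lies in $\mathcal D$ for $s>0$.

The only $k\in K$ with $k+2k_0\in K$ is $-k_0$. Thus all parts of (4) have bounded $s$-derivatives as $s\to0$, except the term $\alpha=\beta=1$ with $k$ near $-k_0$.

Write that term as $A/D$, with $D=\varepsilon_1(k+q_s)-\varepsilon_1(k)>0$. At $(k,s)=(-k_0,0)$ we have $D=0$, $\partial_sD=v_F$ and $A=\langle\sigma_u\rangle\langle\sigma_e\rangle$. Near this point,

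$$\partial_s^2(A/D)=D^{-3}\big[2A(\partial_sD)^2+O(D)\big]$$

therefore has a fixed sign and modulus at least $cD^{-3}$.

Now $D\le C(|k+k_0|+s)$, and $K$ contains a small cone with vertex $-k_0$. Hence $|\partial_s^2\chi(q_s)|\ge c\log(1/s)-C$. So $\chi\not\equiv0$ on $\mathcal D$, and analyticity gives the claim. ∎

### B. Strong exchange fields

Call the pair $(e,u)$ *active* if the polynomial $\lambda\,u\cdot T(k)^2e$ is not identically zero.

**Lemma 2.** *Let $\lambda\neq0$. If $\gamma_3\ne0$, every pair is active. If $\gamma_3=0\ne\gamma_2$ and $e$ is not a cube axis, some pair $(e,u)$ is active.*

*Proof.* Positivity of $T$ gives $A_0>0$ and $A_0+A_1>0$, hence $2A_0+A_1>0$. Suppose $u\cdot T^2e\equiv0$. By parity in the $k_i$, the diagonal part and each of the three off-diagonal parts vanish separately.

Since $\sum_iu_ie_i=0$, the diagonal part equals

$$(2A_0A_1+A_2^2)\,k^2\sum_iu_ie_ik_i^2+(A_1^2-A_2^2)\sum_iu_ie_ik_i^4 .$$

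If $A_1\ne0$, the coefficient of $k_i^4$ forces $u_ie_i=0$ for all $i$. If $A_1=0\ne A_2$, the coefficients of $k_i^2k_j^2$ force the same.

At $k_3=0$ we have $(T^2)_{12}=A_2(2A_0+A_1)k_1k_2k^2$, and similarly for the other entries. So $A_2\ne0$ also forces $u_ie_j+u_je_i=0$ for $i\neq j$. Then $ue^{T}+eu^{T}=0$, which is impossible.

For the second claim suppose, say, $e_1e_2\ne0$. The choice $u\propto(e_2,-e_1,0)$ has $u_1e_1\ne0$. ∎

**Lemma 3.** *For an active pair and any fixed $\mu$, condition (F) holds for all large $\Delta$.*

*Proof.* Rescale $k$ by $\sqrt\Delta$, so that

$$h/\Delta=T(k)+\sigma_e+\Delta^{-1}(\lambda L\cdot\sigma-\mu).$$

Let $t_1\le t_2\le t_3$ be the eigenvalues of $T(k)$, with real orthonormal eigenvectors $\psi_b$. As $\Delta\to\infty$, $K$ converges in Hausdorff distance to $K_\infty=\{t_1\le1\}$.

*Choice of a point.* Call a point of $K_\infty$ *exposed* if it is the unique maximizer of some $\nu\cdot k$. Almost every $\nu$ has a unique maximizer, because the support function is convex and so differentiable almost everywhere.

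The set $K_\infty$ is the union of the ellipsoids $\{k:\psi\cdot T(k)\psi\le1\}$ over real unit vectors $\psi$. Each exposed point therefore determines its $\nu$. The semialgebraic map from exposed points to $\nu$ has a two-dimensional image, so the exposed points contain an open piece of $\partial K_\infty$.

Shrink this piece so that the multiplicity of $t_1$ is constant on it and $u\cdot T^2e\ne0$. The multiplicity is then one or two. Pick a point $k_*$ in the piece.

For large $\Delta$, choose $\nu$ close to the normal at $k_*$ and with a unique maximizer $k_0$ on $K$. We can arrange that $k_0\to k_*$, and then $\langle\sigma_e\rangle\to-1$. To find $\langle\sigma_u\rangle$, replace $e$ by $e\cos\theta+u\sin\theta$ and use $\langle\sigma_u\rangle=\partial_\theta\varepsilon_1/\Delta$ at $\theta=0$.

*Simple $t_1$.* The lowest eigenvalue is analytic in $(k,\theta,1/\Delta)$. The spin-orbit term gives no first-order shift, since $\psi_1$ is real. We have $\langle\psi_b|L|\psi_1\rangle=-iw_b$ with $w_b=\psi_b\times\psi_1$. The second-order shift is thus

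$$-\frac{\lambda^2}{\Delta^2}\sum_{b=2,3}\left[\frac{(w_b\cdot e)^2}{t_b-t_1}+\frac{1-(w_b\cdot e)^2}{t_b-t_1+2}\right].$$

Differentiate, and use $w_2=\pm\psi_3$, $w_3=\pm\psi_2$, $t_1(k_*)=1$ and $u\cdot e=0$. This gives

$$\Delta^2\langle\sigma_u\rangle\longrightarrow-\frac{4\lambda^2\,u\cdot T(k_*)^2e}{(t_2^2-1)(t_3^2-1)}\ne0 .$$

*Double $t_1$.* By homogeneity, $t_1=t_2$ in a full neighborhood of $k_*$. There

$$u\cdot T^2e=(t_3^2-t_1^2)(\psi_3\cdot u)(\psi_3\cdot e),$$

so both scalar products are nonzero. At first order the doublet splits by $\pm\lambda\,\psi_3\cdot e/\Delta$. Hence $\varepsilon_1$ is simple for large $\Delta$, and

$$\Delta\langle\sigma_u\rangle\longrightarrow-|\lambda|\operatorname{sgn}(\psi_3\cdot e)\,\psi_3\cdot u\neq0 .\qquad∎$$

Fix $\kappa$ so large that $T(k)\ge4\Delta$ for $|k|\ge\kappa\sqrt\Delta/2$. For large $\Delta$ the shell $\kappa\sqrt\Delta\le|q|\le2\kappa\sqrt\Delta$ then lies in $\mathcal D$.

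**Lemma 4.** *For an active pair and fixed $\mu$ there is $N_0$ such that, for all large $\Delta$, some $q$ in this shell has $|\chi(q)|\ge\Delta^{-N_0}$.*

*Proof.* A function is called *constructible* if it is a finite sum of products of globally subanalytic functions and logarithms of such functions. Semialgebraic functions are examples. Cluckers and Miller [14, Theorem 1.3] proved that if $f(x,y)$ is constructible, and integrable in $y$ for each $x$, then $\int f\,dy$ is constructible.

On the shell, the integrand of (4) is semialgebraic in $(k,q,\Delta)$. It is also bounded and compactly supported in $k$. Two applications of the theorem show that $Q(\Delta)=\int_{\rm shell}\chi^2\,d^3q$ is constructible.

Globally subanalytic functions of one variable have convergent Puiseux expansions at infinity [15]. For large $\Delta$, $Q$ is therefore a polynomial in $\log\Delta$ with Puiseux series as coefficients. It is positive by Lemmas 1 and 3, so it is bounded below by a power of $1/\Delta$. The shell has volume $C\Delta^{3/2}$, and the claim follows. ∎

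We also need a bound on the density of states. Along any ray, each $\varepsilon_\alpha$ increases with $k^2$ at a rate at least $c$. Hence

$$\sum_\alpha\operatorname{vol}\{k:|\varepsilon_\alpha(k)|\le s\}\le C\sqrt{1+\Delta}\;s\qquad(0<s\le1).\tag{6}$$

## IV. Nonstationarity of the collinear state

### A. A layered arrangement with unequal torques

The coupling $v$ of one ion is fixed and may be large. Nevertheless, a dense arrangement of ions produces an almost uniform exchange field, to which Section III applies. In this subsection $\Delta$ is the field of such an arrangement and is unrelated to $n$.

**Proposition.** *For any $v,a,\mu$ and any active pair there is a periodic arrangement $X_*$ with the following properties when all spins point along $e$. The number $\mu$ is not an eigenvalue of $H$, and $u\cdot m_I$ is not the same for all ions.*

*Proof.* Take $\Delta$ large and the wave vector from Lemma 4. Write $q$ for its length, $x$ for the coordinate along it, and $y$ for the two other coordinates. The symbol $O(\Delta^{-\infty})$ denotes terms smaller than every power of $1/\Delta$.

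*The arrangement.* Put ions on the planes $qx\in\{0,\pm\pi/2\}+2\pi\mathbb Z$. Each plane carries the same square lattice of spacing $d$, chosen so that $3qv/(2\pi d^2)=\Delta$. Thus $d^2$ is of order $\Delta^{-1/2}$.

The Gaussian factorizes. By Poisson summation the exchange field is $\Delta f_\perp(y)f_\parallel(x)$, where

$$\|f_\perp-1\|_\infty\le e^{-c\sqrt\Delta},\qquad f_\parallel=1+\tfrac23w\cos qx+O(w^4),\qquad w=e^{-a^2q^2/2}\le e^{-c\Delta}.$$

Write $H_2=H-\mu=H_1+W$, with

$$H_1=h(p)+\Delta(f_\perp-1)\sigma_e,\qquad W=\tfrac23\Delta w\,f_\perp\cos(qx)\,\sigma_e+O(\Delta w^4).$$

Both $\|H_1-h\|$ and $\|H_2-h\|$ are at most $\zeta=e^{-c\sqrt\Delta}$, after decreasing $c$. The corrugation of $f_\perp$ is much larger than the signal $w$. We therefore keep it in $H_1$, which still commutes with $p_x$.

Let $\operatorname{Tr}$ be the trace per unit volume, with norms $\|\cdot\|_1$ and $\|\cdot\|_2$. Put $P=1(H_2<0)$ and $P_0=1(h<0)$. Both have trace $O(\Delta^{3/2})$.

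*Absence of an eigenvalue.* By analytic Floquet theory [16], if $0$ is an eigenvalue of $H_2$, it is a Bloch eigenvalue at every quasimomentum. Then $h$ has a Bloch eigenvalue in $[-\zeta,\zeta]$ at every quasimomentum. This contradicts (6), since the Brillouin zone has volume of order $\Delta$.

*A gap formula.* Let the projections $\Pi$ and $P'$ commute with $A$ and $A'$, respectively. Suppose $A\ge s>0$ on the range of $\Pi$, and $A'\le0$ on the range of $P'$. Differentiating $e^{-tA}\Pi e^{tA'}P'$ gives the Davis-Kahan type relations [17]

$$\Pi P'=-\int_0^\infty e^{-tA}\Pi\,(A'-A)\,e^{tA'}P'\,dt,\qquad\|\Pi P'\|\le\frac{\|A'-A\|}s .\tag{7}$$

In particular, $1(h>s)P$ and $(1-P)1(h<-s)$ have norm at most $\zeta/s$. Together with (6) this yields

$$\|P-P_0\|_2^2=\operatorname{Tr}P(1-P_0)+\operatorname{Tr}P_0(1-P)\le C\sqrt\Delta\,s+C\Delta^{3/2}\zeta^2/s^2 .$$

Take $s=\sqrt\zeta$. The support of $P-P_0$ has trace $O(\Delta^{3/2})$, so the Cauchy-Schwarz inequality gives $\|P-P_0\|_1=O(\Delta^{-\infty})$.

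Duhamel's formula, applied to $e^{tH_2}PP_0-PP_0e^{th}$, then gives

$$\|e^{tH_2}P-e^{th}P_0\|_1\le2\|P-P_0\|_1+t\zeta\operatorname{Tr}P_0=(1+t)\,O(\Delta^{-\infty}).\tag{8}$$

*The induced spin density.* Now take $\Pi=1(|p_x|\ge q/2)$. It commutes with $H_1$ and $h$, and both are at least $\Delta$ on its range. By (7), $Z=\Pi P$ has norm $O(w)$.

The observable $\mathcal O=f_\perp\cos(qx)\,\sigma_u$ shifts $p_x$ by $\pm q$, so $(1-\Pi)\mathcal O(1-\Pi)=0$. Hence

$$P\mathcal OP=P\mathcal OZ+Z^*\mathcal OP-Z^*\mathcal OZ,$$

and (7) gives

$$\operatorname{Tr}P\mathcal O=-2\operatorname{Re}\int_0^\infty\operatorname{Tr}\big[\mathcal O\,e^{-tH_1}\Pi\,W\,e^{tH_2}P\big]\,dt+O(w^2\Delta^{3/2}).$$

The integral carries an explicit factor $w$ from $W$. We may therefore replace $f_\perp$ by $1$, $H_1$ by $h$, and $e^{tH_2}P$ by $e^{th}P_0$, at a cost $w\,O(\Delta^{-\infty})$. This uses (8) and $\|(e^{-tH_1}-e^{-th})\Pi\|\le t\zeta e^{-t\Delta}$.

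The resulting expression is evaluated on plane waves. The $t$ integral produces the denominator of (4), and the two cosines give $[\chi(q)+\chi(-q)]/4=\chi(q)/2$. Thus

$$\operatorname{Tr}P\mathcal O=-\tfrac23\Delta w\,\big[\chi(q)+O(\Delta^{-\infty})\big].$$

*The torques.* Expand the periodic spin density in a Fourier series in $x$. For an ion in the plane at $x_I$ this gives

$$u\cdot m_I=v\sum_{j\in\mathbb Z}w^{j^2}e^{ijqx_I}\operatorname{Tr}\big[Pf_\perp e^{-ijqx}\sigma_u\big].$$

Let $m^0$ and $m^\pm$ belong to the planes $qx=0$ and $qx=\pm\pi/2$. In the following combination the term $j=0$ cancels:

$$u\cdot\Big(m^0-\frac{m^++m^-}2\Big)=2vw\operatorname{Tr}P\mathcal O+O(w^4\Delta^{3/2})=-\tfrac43v\Delta w^2\big[\chi(q)+O(\Delta^{-\infty})\big].$$

By Lemma 4 this is nonzero for large $\Delta$. ∎

### B. Locality of the carrier field

We next show that a large finite piece of $X_*$ suffices. No assumption on localization or transport is needed.

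Let $N_z$ be the number of ions in the unit cell $z$. With distances taken on the torus, put

$$Y(r)=\sum_ze^{-|z-r|}(1+N_z)^{5/2},\qquad V(r)=v\sum_Ig(r-R_I).$$

Given $r_0$, choose a smooth $\phi$ with $\phi^2$ comparable to $e^{-|r-r_0|}$ and $|\nabla\phi|\le C\phi$.

**Lemma 5.** *For $|\mu|\le\mu_0$, any positions and spins, and any Fermi state,*

$$\operatorname{tr}[\phi P\phi\,(1+p^2)]\le CY(r_0).$$

*In particular $|m_I|\le CY(R_I)$. The constant does not depend on $\ell$.*

*Proof.* Put $\Gamma=\phi P\phi$. Since $P(H-\mu)\le0$, we have $\operatorname{tr}[\phi^2P(H-\mu)]\le0$. The identity $\phi^2H+H\phi^2=2\phi H\phi-2T(\nabla\phi)$ then gives

$$\operatorname{tr}\Gamma\,(cp^2-V-C)\le0 .$$

Take a smooth partition $\sum_z\xi_z^2=1$, with $\xi_z$ supported in a cube of side two around $z$. Let $V_z$ be the maximum of $V$ on that cube. Localizing $p^2$ with this partition changes it by a bounded function.

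We have $0\le\xi_z\Gamma\xi_z\le Ce^{-|z-r_0|}$. On a Dirichlet cube, the negative eigenvalues of $\frac c2p^2-U$ have a sum of modulus at most $CU^{5/2}$. Consequently

$$\operatorname{tr}\Gamma\,(\tfrac c2p^2-V-C-1)\ge-C'\sum_ze^{-|z-r_0|}(1+V_z)^{5/2}.$$

Subtract this from the previous inequality. Finally, $V_z\le C\sum_{z'}e^{-2|z-z'|}N_{z'}$, so Jensen's inequality bounds the last sum by $CY(r_0)$. ∎

Consider now an infinite arrangement with all spins along $e$ and $V+|\nabla V|\le C(1+|r|)$. This covers periodic arrangements and almost all Poisson ones. Its Hamiltonian is essentially self-adjoint on $C_c^\infty$, by Nelson's commutator theorem with comparison operator $p^2+r^2+1$ [18, Theorem X.37].

**Lemma 6.** *Suppose that $\mu$ is not an eigenvalue for such an infinite arrangement. Take a sequence of finite systems with $\ell\to\infty$, Fermi levels tending to $\mu$, and $Y(0)$ bounded. Suppose their positions and spins converge to those of the infinite arrangement in every bounded region. Then each $m_I$ converges to its infinite-volume value, for any choice of Fermi states.*

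*Proof.* The bound on $Y(0)$ and the Gaussian decay of $g$ make the exchange fields converge locally uniformly. The Hamiltonians thus converge on the core $C_c^\infty$, and hence in the strong resolvent sense.

Bound the Fermi states above and below by continuous functions of the Hamiltonians. Since $\mu$ is not an eigenvalue of the limit, the Fermi states converge weakly to its Fermi projection.

By Lemma 5, large distances contribute uniformly little to $\operatorname{tr}[Pg(r-R_I)\sigma]$, because $g/\phi^2\to0$. In a bounded region, high modes contribute uniformly little because of the factor $p^2$. What remains is an observable of finite rank, for which weak convergence is enough. ∎

### C. Random Mn positions

*Proof of Theorem 1(a).* Fix $\mu$ and a pair $(e,u)$, which is active by Lemma 2. The Proposition gives $X_*$ and two ions with $|u\cdot(m_I-m_J)|=2\delta_0>0$.

Say that a sample *matches* at $z\in\mathbb Z^3$ if its ions within distance $R$ of $z$ correspond one-to-one to those of $X_*+z$, with displacements less than $\eta<1$. This event has a probability $p_*>0$ that does not depend on $\ell$ for large $\ell$.

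The ions outside the ball are independent of those inside. Given a match, the mean of $Y(z)$ is therefore at most a constant $C_1$ that does not depend on $R$, $\eta$ or $\ell$. Put $Y_0=2C_1+1$.

By Lemma 6 we can now choose $R$ and $\eta$ so that, for large $\ell$, the following three conditions imply $|u'\cdot(m_I-m_J)|\ge\delta_0$:

- the sample matches at $z$, and $Y(z)\le Y_0$;
- all spins within distance $R$ of $z$ are within $\eta$ of $e$;
- the Fermi level and $u'$ are within $\eta$ of $\mu$ and $u$.

Otherwise a sequence of counterexamples with $R\to\infty$ and $\eta\to0$ would contradict that lemma. Lemma 5 also bounds $|m_I|$ and $|m_J|$ under these conditions.

To count such sites, split $Y=Y'+Y''$, where $Y'$ contains the cells within a distance $R'$. The event "match at $z$ and $Y'(z)\le2C_1$" has finite range and probability at least $p_*/2$. With high probability it occurs at $p_*\ell^3/3$ sites or more.

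For $R'$ large, the law of large numbers gives

$$\sum_zY''(z)=\sum_{|y|>R'}e^{-|y|}\sum_z(1+N_z)^{5/2}\le p_*\ell^3/12$$

with high probability. So at least $p_*\ell^3/4$ sites match and have $Y\le Y_0$. Among them we select $c\ell^3$ sites with disjoint balls.

The triples $(\mu,e,u)$ with $|\mu|\le\mu_0$ form a compact set. Cover it by finitely many neighborhoods of radius $\eta/2$, each with its own pattern and its own $\eta$. With high probability, all these patterns occur as just described.

Given $(\mu',e',u')$, choose a neighborhood that contains it. If $N^{-1}\sum\Omega_I\cdot e'\ge1-\delta$, at most $8\delta N/\eta^2$ spins differ from $e'$ by more than $\eta/2$. Since $N/\ell^3\to n$, for small $\delta$ these spins spoil at most half of the selected balls. Each remaining ball supplies one pair. Decreasing $\delta$ once more proves (a). ∎

*Proof of Theorem 1(b).* The bound is trivial if $M<1-\delta$. Otherwise let $e$ be the direction of $\sum\Omega_I$, and let $u\perp e$. For an ion in one of the pairs, stationarity gives

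$$|u\cdot(B-m_I)|\le(|B|+1/\delta)\,|u\cdot\Omega_I| .$$

The external field cancels in the difference within a pair, so

$$\delta\le(|B|+1/\delta)\,\big(|u\cdot\Omega_I|+|u\cdot\Omega_J|\big).$$

Squaring and summing over the pairs, we obtain

$$\frac1N\sum_I(u\cdot\Omega_I)^2\ge\frac{\delta^5}{2(1+|B|)^2}.\tag{9}$$

The bound on $M$ follows from $1-M=(2N)^{-1}\sum|\Omega_I-e|^2$. If the spins lay in a plane, its normal would be orthogonal to $e$, contradicting (9). ∎

*Fixed hole density.* It is enough to show that the Fermi level is bounded, with high probability and uniformly in the spins. With high probability $\sum_z(1+V_z)^3\le C\ell^3$.

Dirichlet bracketing on the cells with bounded $V_z$ then gives at least $c\mu_0^{3/2}\ell^3$ levels below a large $\mu_0$. The partition used in Lemma 5 gives at most

$$C\sum_z(V_z+C-\mu_0)_+^{5/2}\le C\ell^3/\sqrt{\mu_0}$$

levels below $-\mu_0$. So any prescribed positive density has $|\mu|\le\mu_0$ for some fixed $\mu_0$. ∎

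*Proof of Theorem 2.* In case (i), rotate the hole spin by $\pi$ about $e$. In cases (ii) and (iii), rotate the spin and the orbital index together, leaving positions fixed. This commutes with $T(p)$, which is scalar in case (ii) and diagonal in case (iii).

In each case the rotation commutes with the collinear $H$ and with $g(r-R_I)$, and it reverses $\sigma_u$. Hence $u\cdot m_I=0$ in the state $1(H<\mu)$.

In all other cases Lemma 2 supplies an active pair. The proof of Theorem 1(a) applies to that single pair and gives ions with $u\cdot m_I\ne0$. ∎

## V. The influence of a strong magnetic field

*Proof of Theorem 3.* In the field $Be$, Eq. (3) and Lemma 5 give, for every local minimum,

$$|\Omega_I-e|\le2|m_I|/B\le CY(R_I)/B .\tag{10}$$

By the Mecke formula [19], the mean of a sum over ions equals $n\ell^3$ times the mean for an ion added at the origin. We apply it to the supremum and to the infimum of $B^2(1-\Omega_I\cdot e)$ over all local minima.

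Realize all boxes as restrictions of one Poisson process on $\mathbb R^3$. Then $Y(0)$ is bounded, uniformly in $\ell$, by a random variable with finite moments of all orders.

Let $\ell,B\to\infty$ along any sequence, with any choice of local minima. By (10), every fixed spin tends to $e$. Since $\mu$ is regular, Lemma 6 shows that the carrier field at the origin tends to $m_0$ almost surely. Equation (3) then gives

$$B^2(1-\Omega_0\cdot e)\longrightarrow\tfrac12|e\times m_0|^2 .$$

By (10) the left side is at most $CY(0)^2$. Dominated convergence proves the limit and shows that $\tau^2<\infty$.

Finally, $N^{-1}\sum(1-\Omega_I\cdot e)\ge1-M$. For $\Delta_{so}\gamma_3\ne0$, Theorem 1(b) therefore gives $\tau^2\ge\delta^5/2$. ∎

## VI. The approach to the virtual crystal limit

The proof of Theorem 1 uses rare arrangements. Theorem 4 shows that the effect is also present for typical ions. The difficulty is to justify linear response in an infinite, gapless system.

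*Proof of Theorem 4.* Put $\eta=n^{-1/2}$ and write $H_\infty-\mu=h+W$, where now $W=(V-\Delta)\sigma_e$. If $X$ is the counting measure of the Poisson ions,

$$V(r)-\Delta=\frac\Delta n\Big[\int g(r-R)\,(dX-n\,d^3R)+g(r)\Big].$$

For $F\in L^2$, the variable $\int F\,(V-\Delta)$ has mean $O(\eta^2\|F\|_2)$. Its variance is $\Delta^2\|F*g\|_2^2/n$, and its fourth cumulant is $\Delta^4\|F*g\|_4^4/n^3$. Hence

$$\mathbb E\Big|\int F\,(V-\Delta)\Big|^4\le C\eta^4\|F\|_2^4,\qquad\mathbb E\,|V(r)-\Delta|^4\le C\eta^4 .\tag{11}$$

*Resolvent bounds.* Let $G=(h-i\omega)^{-1}$, $\mathcal G=(h+W-i\omega)^{-1}$, and $b=\int\|G(k)\|^2d^3k$. By (6), $b\le C/|\omega|$ for $|\omega|\le1$. For $|\omega|\ge1$ we have $b\le C|\omega|^{-1/2}$.

Operator norms with subscripts now refer to the ordinary trace. Writing out the kernels and using (11) with the Cauchy-Schwarz inequality gives

$$\mathbb E\|\sqrt g\,GW\|_2^2\le C\eta^2b,\qquad\mathbb E\|\sqrt g\,GWGW\|_2^2\le C\eta^4b^2 .$$

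We have $\mathcal G-G=-GWG+GW\mathcal GWG$. Let

$$\rho(\omega)=\mathbb E\|\sqrt g\,GW\mathcal GWG\sqrt g\|_1 .$$

The bound $\|\mathcal G\|\le1/|\omega|$ gives $\rho\le C\eta^2|\omega|^{-3/2}$ for $|\omega|\ge1$. For $|\omega|\le1$ we first insert $\mathcal G=G-GW\mathcal G$. In both ranges we obtain

$$\rho(\omega)\le C\big(\eta^2|\omega|^{-3/2}+\eta^3|\omega|^{-5/2}\big).\tag{12}$$

*Smoothing the Fermi edge.* Let $f$ be the Fermi function at an auxiliary temperature $\vartheta=\eta^{6/5}$. It differs from the step function by at most $C\vartheta\operatorname{Im}(x-i\vartheta)^{-1}$.

Take $\omega=\vartheta$. Then $\operatorname{tr}(g\operatorname{Im}G)\le C$. Also $|\mathbb E\operatorname{tr}(gGWG)|\le C\eta^2/\vartheta$, since $\|\mathbb EW\|\le C\eta^2$.

Replacing the Fermi projections of $h+W$ and $h$ by $f(h+W)$ and $f(h)$ therefore changes $u\cdot m_0/v-s_u$, in mean absolute value, by at most

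$$C\big[\vartheta+\eta^2+\vartheta\rho(\vartheta)\big]=O(\eta^{6/5}).$$

Summing over the frequencies $\omega=(2j+1)\pi\vartheta$, we have

$$f(h+W)-f(h)=\vartheta\sum_\omega\big(GWG-GW\mathcal GWG\big).$$

By (12), the second term contributes $O(\eta^2\vartheta^{-1/2}+\eta^3\vartheta^{-3/2})=O(\eta^{6/5})$.

*The linear term.* We have $\operatorname{tr}(g\sigma_uGWG)=\int F_\omega\,(V-\Delta)$. Here $\hat F_\omega=\hat g\,\mathcal B_\omega$, with $\hat g(q)=e^{-a^2q^2/2}$ and

$$\mathcal B_\omega(q)=\int\frac{d^3k}{(2\pi)^3}\operatorname{tr}\big[\sigma_uG(k+q)\sigma_eG(k)\big].$$

For $|\omega|\ge1$, compare $G$ with the spin-independent resolvent $(T-i\omega)^{-1}$. The latter contributes nothing after the spin trace, since $\operatorname{tr}\sigma_u\sigma_e=0$. The difference gains a factor $1/|\omega|$, so $\|F_\omega\|_2\le C|\omega|^{-3/2}$. If the spin trace is taken first, the same cancellation makes the frequency sum converge absolutely in trace norm. This justifies taking traces term by term.

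For $|\omega|\le1$ we have $\sup|\mathcal B_\omega|\le C/|\omega|$. By (6), the integral of $\|G(k)\|$ over a fixed ball containing $K$ is at most $C\log(2/|\omega|)$. Outside a slightly larger ball, the $L^2$ norm of $G(k)$ is bounded. Thus $\int\hat g^2|\mathcal B_\omega|\le C\log^2(2/|\omega|)$, and

$$\|F_\omega\|_2\le C|\omega|^{-1/2}\log(2/|\omega|).$$

These bounds are integrable in $\omega$. Hence $\vartheta\sum_\omega F_\omega$ converges in $L^2$ to $F=\int F_\omega\,d\omega/2\pi$.

The integral $\int\frac{d\omega}{2\pi}(x-i\omega)^{-1}(y-i\omega)^{-1}$ equals $-1/|x-y|$ if $xy<0$, and zero if $xy>0$. The two sign patterns give complex conjugate terms, by the substitution $k\to-k-q$. So $\hat F=-2\hat g\chi$.

Collecting the estimates and using (11), we find

$$\sqrt n\,\Big(\frac{u\cdot m_0}v-s_u\Big)=\frac\Delta{\sqrt n}\int(F*g)(R)\,(dX-n\,d^3R)+o(1)$$

in mean absolute value. The central limit theorem for Poisson integrals gives a Gaussian limit of variance $\Delta^2\|F*g\|_2^2$, which is (5). Positivity follows from Lemmas 1–3. ∎

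When $\Sigma_u>0$, the probability that a typical ion feels no torque therefore tends to zero. By Fatou's lemma, the coefficient in Theorem 3 satisfies

$$\liminf_{n\to\infty}\,n\tau^2/v^2\ge\Sigma_{u_1}+\Sigma_{u_2}$$

for any orthonormal $u_1,u_2\perp e$.

## VII. Conclusions

For six-band holes with $\Delta_{so}\gamma_3\ne0$, random Mn positions make the collinear state nonstationary in the thermodynamic limit, at all couplings and densities. This proves the numerical finding of Ref. [5] and extends it in several ways. The magnetization of every stationary state stays a finite distance from saturation, nearly saturated stationary states are noncoplanar, and no uniform field removes the effect. The only collinear stationary states are the symmetry-protected ones of Theorem 2.

The high-field deficit follows a $1/B^2$ law. Near the virtual crystal limit, the random part of $u\cdot m_0/v$ is of order $n^{-1/2}$, with a coefficient that Eq. (5) reduces to a band-structure integral. A torque that decreases in this way is compatible with the nearly parallel moments reported for good metallic samples [9].

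The results have limits. The constant $\delta$ is not explicit, and the value produced by the proof is very small. Section IV uses the Gaussian coupling and continuously distributed positions, so it does not cover ions restricted to an fcc lattice. We have not excluded coplanar or ferrimagnetic states with $M<1-\delta$. Nor have we examined the stability of the stationary states in Theorem 2, which include the parabolic-band case.
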